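\documentclass[12pt]{amsart}
\usepackage{amssymb,amsmath,amsthm,enumerate}

\newcommand{\cc}{\mathfrak{C}}
\newcommand{\lc}{{}^*\mathfrak{C}}
\newcommand{\Ff}{\mathcal{F}}
\newcommand{\Gg}{\mathcal{G}}
\newcommand{\Hh}{\mathcal{H}}
\newcommand{\Ss}{\mathcal{S}}
\newcommand{\Mm}{\mathcal{M}}
\newcommand{\ot}{\otimes}
\newcommand{\Hom}{\mathrm{Hom}}
\newcommand{\End}{\mathrm{End}}
\newcommand{\Nat}{\mathrm{Nat}}
\newcommand{\tj}{\tilde{\jmath}}
\newcommand{\ul}{\underline}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{definitions}[theorem]{Definitions}
\newtheorem{example}[theorem]{Example}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\begin{document}

\title[Quasi-co-Frobenius corings over arbitrary base rings]{Quasi-co-Frobenius corings over arbitrary base rings and one-sided quasi-Frobenius extensions}
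\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Iovanov and Vercruysse characterized locally quasi-Frobenius corings by locally adjoint functors. We remove the projectivity and generation hypotheses from their theorem, and we characterize quasi-co-Frobenius corings themselves by functors over any base ring. For an algebra $A$ over a field, we prove that local quasi-adjointness describes all quasi-co-Frobenius $A$-corings if and only if $A$ is separable. We also construct a left locally Frobenius coring that is not flat as a left module. Its dual ring is a biseparable extension that is left but not right quasi-Frobenius, which answers two questions on ring extensions in the negative.
\end{abstract}

\maketitle

\section{Introduction}

Corings go back to Sweedler \cite{Sw}. Their comodules include descent data, comodules over coalgebras and entwined modules, see \cite{BW}. Many properties of an $A$-coring $\cc$ can be read from the forgetful functor $\Ff:\Mm^\cc\to\Mm_A$ and its right adjoint $\Gg=-\ot_A\cc$. The basic example is the Frobenius property, which corresponds to $\Gg$ being a left adjoint of $\Ff$ as well \cite{Brz,CMZ}. This forces $\cc$ to be finitely generated over $A$. Co-Frobenius and quasi-co-Frobenius coalgebras \cite{Lin,GTN} can be infinite dimensional, so they call for a weaker kind of adjunction.

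Such a notion was found by Iovanov and Vercruysse. Their main result \cite[Theorem 5.16]{IV} states that $\cc$ is left locally quasi-Frobenius if and only if $\Gg$ is a left locally quasi-adjoint for $\Ff$. As a description of quasi-co-Frobenius corings, it has three restrictions. First, $\cc$ is assumed to be locally projective as a left $A$-module. Second, the adjunction is tested on the comodules that are finitely generated and projective over $A$, and these are taken to generate all comodules. Third, the locally quasi-Frobenius property is identified with the quasi-co-Frobenius property only when $A$ is a PF ring and $\cc$ has local dual bases formed with bimodule maps \cite[Theorem 5.7]{IV}. Finitely generated corings were treated by Guo \cite{Guo} and by Casta\~no Iglesias, N\u ast\u asescu and Vercruysse \cite{CNV}. Vercruysse \cite{Ver} compared these notions and gave further characterizations through Morita contexts and Galois comodules.

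Our aim is to find out which of the restrictions are needed. The first two are not: if the adjunction is tested on finite sets of elements, the theorem holds for every coring (Theorem~\ref{th:local}). This covers new cases, since a left locally Frobenius coring need not be flat on the left (Theorem~\ref{th:onesided}) and need not have any nonzero finitely generated projective comodule (Remark~\ref{re:generate}). The third restriction is of a different nature. One would like local quasi-adjointness to characterize the quasi-co-Frobenius property itself. We prove that, for an algebra $A$ over a field, this is so for all $A$-corings exactly when $A$ is separable (Theorem~\ref{th:separable}).

For other base rings a different functorial condition is required, and we give one that applies to every coring (Theorem~\ref{th:QcF}). Over a PF ring it takes a simple form, with no assumption on $\cc$: the coring is left quasi-co-Frobenius if and only if the forgetful functor on left comodules is a subfunctor of a power of ${}^\cc\Hom(\cc,-)$ (Corollary~\ref{co:rings}).

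The non-flat coring just mentioned has consequences for the quasi-Frobenius extensions of M\"uller \cite{Mu}. Whether a left quasi-Frobenius extension is always right quasi-Frobenius is recorded as unknown by B\"ohm \cite[Section 5]{Bo}, and Caenepeel and Kadison note that no counterexample had been published \cite[Section 1]{CK}. They also ask whether biseparable extensions are quasi-Frobenius \cite[Problem 3.8]{CK}. It was shown in \cite{GLNS} that such extensions need not be Frobenius, but we know of no earlier answer to either of these two questions. Theorem~\ref{th:onesided} answers both negatively, and Example~\ref{ex:bisep} does so for the second with finite dimensional algebras.

Section~\ref{se:prel} fixes notation and expresses the Frobenius type properties through bilinear forms. Section~\ref{se:ind} translates these forms into natural transformations. In Section~\ref{se:bim} we study corings coming from bimodules and construct the one-sided extension. The characterizations, and the examples that delimit them, are in Section~\ref{se:char}.

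\section{Preliminaries}\label{se:prel}

All rings are unital algebras over a commutative ring $k$, all bimodules are $k$-central, and $\ot=\ot_k$. If $k$ is a field, then $D=\Hom_k(-,k)$. We write $M\mid N$ if $M$ is a direct summand of $N^n$ for some $n$. The right and left duals of a bimodule $M$ are $M^*$ and ${}^*M$, and $M^A=\{m\in M: am=ma \text{ for all } a\in A\}$. Results of \cite{IV} are numbered as in its arXiv version.

\subsection{Modules}
A module is \emph{torsionless} if its linear forms separate its elements. A right $A$-module $M$ is \emph{locally projective} \cite{ZH} if for each finite $E\subset M$ there are finitely many $x_i\in M$ and $f_i\in M^*$ with $m=\sum_i x_if_i(m)$ for all $m\in E$. Such a module is flat and torsionless. We call $A$ a \emph{left cogenerator ring} if all left $A$-modules are torsionless. Left PF rings, and in particular QF rings and semisimple rings, have this property. The ring $A$ is \emph{left Kasch} if every simple left module embeds in ${}_AA$.

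\subsection{Corings and forms}
Let $\cc$ be an $A$-coring with counit $\varepsilon$ and comultiplication $\Delta(c)=c_{(1)}\ot_Ac_{(2)}$. The duals $\lc$ and $\cc^*$ are $A$-rings, with respective products
\[
(f*g)(c)=g(c_{(1)}f(c_{(2)}))\qquad\text{and}\qquad (f*g)(c)=f(g(c_{(1)})c_{(2)}).
\]
The ring $\lc$ acts on right comodules by $m\cdot f=m_{[0]}f(m_{[1]})$, and $\cc^*$ acts on left comodules by $f\cdot m=f(m_{[-1]})m_{[0]}$.

A \emph{form} on $\cc$ is an $A$-bimodule map $\theta:\cc\ot_A\cc\to A$, written $\theta(d,c)$. Put
\[
\delta_\theta(d,c)=d_{(1)}\theta(d_{(2)},c)-\theta(d,c_{(1)})c_{(2)}\in\cc ,
\]
and call $\theta$ \emph{balanced} if $\delta_\theta=0$. The formulas $j_\theta(c)=\theta(-,c)$ and $\tj_\theta(d)=\theta(d,-)$ identify forms with $A$-bimodule maps $j_\theta:\cc\to\lc$, and also with $A$-bimodule maps $\tj_\theta:\cc\to\cc^*$.

\begin{lemma}\label{le:forms}
The map $j_\theta$ is right $\lc$-linear if and only if $f\circ\delta_\theta=0$ for all $f\in\lc$. The map $\tj_\theta$ is left $\cc^*$-linear if and only if $f\circ\delta_\theta=0$ for all $f\in\cc^*$. Thus both properties hold if $\theta$ is balanced. The first implies that $\theta$ is balanced when ${}_A\cc$ is torsionless, and the second does so when $\cc_A$ is torsionless.
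\end{lemma}

\begin{proof}
The definitions give
\begin{align*}
(j_\theta(c)*f-j_\theta(c\cdot f))(d)&=f(\delta_\theta(d,c))&&(f\in\lc),\\
(\tj_\theta(f\cdot d)-f*\tj_\theta(d))(c)&=f(\delta_\theta(d,c))&&(f\in\cc^*).\qedhere
\end{align*}
\end{proof}

\subsection{Frobenius type properties}
Given a family of forms $(\theta_\ell)_{\ell\in I}$ and $z=(z_\ell)\in\cc^{(I)}$, we set
\[
e_z=\sum_\ell\theta_\ell(z_\ell,-)\in\cc^*.
\]
The family is \emph{nondegenerate} if the maps $e_z$ have no nonzero element in their common kernel. It is \emph{dense} if on each finite subset of $\cc$ some $e_z$ agrees with $\varepsilon$. It is \emph{centrally dense} if such a $z$ can always be found in $(\cc^A)^{(I)}$.

\begin{definitions}
The coring $\cc$ is \emph{left quasi-co-Frobenius} if it embeds in a power $(\lc)^I$ as an $A$-$\lc$ bimodule, and \emph{right quasi-co-Frobenius} if it embeds in a power $(\cc^*)^I$ as a $\cc^*$-$A$ bimodule. It is \emph{left $k$-locally quasi-Frobenius} if it has a dense family of balanced forms. It is \emph{left locally quasi-Frobenius} if it has a centrally dense family of balanced forms. The prefix ``quasi'' is omitted if $I$ can be taken to be a singleton.
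\end{definitions}

The last two notions are defined in \cite[Definitions 5.5]{IV} when ${}_A\cc$ is locally projective. In that case they agree with ours, by Lemma~\ref{le:forms} and condition (ii) of \cite[Theorem 5.3]{IV}. The next lemma follows the proof of that theorem.

\begin{lemma}\label{le:dense}
For a family of balanced forms the following are equivalent:
\begin{enumerate}[(a)]
\item the family is dense;
\item each finite subset of each left comodule is fixed pointwise by some $e_z$;
\item each finite subset of $\cc$ is fixed pointwise by some $e_z$.
\end{enumerate}
The same is true for central density, with $z\in(\cc^A)^{(I)}$. If these conditions hold, then the family is nondegenerate, $\cc$ is left quasi-co-Frobenius, and $\cc_A$ is locally projective.
\end{lemma}

\begin{proof}
For $\ul{(a)\Rightarrow(b)}$, choose $e_z$ equal to $\varepsilon$ on the finitely many elements $m_{[-1]}$ that occur. The implication $\ul{(b)\Rightarrow(c)}$ is clear, and $\ul{(c)\Rightarrow(a)}$ follows from $\varepsilon(e_z\cdot c)=e_z(c)$. Since the forms are balanced,
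\begin{equation}\label{eq:ez}
e_z\cdot c=\sum_\ell z_{\ell(1)}\theta_\ell(z_{\ell(2)},c).
\end{equation}
So (c) provides local dual bases for $\cc_A$ and shows that $(j_{\theta_\ell}):\cc\to(\lc)^I$ is injective. This map is $\lc$-linear by Lemma~\ref{le:forms}.
\end{proof}

A ring homomorphism $A\to R$ is a \emph{left quasi-Frobenius extension} \cite{Mu} if ${}_AR$ is finitely generated projective and $R\mid{}^*R$ as $R$-$A$ bimodules. It is \emph{right quasi-Frobenius} if $R_A$ is finitely generated projective and $R\mid R^*$ as $A$-$R$ bimodules. It is \emph{quasi-Frobenius} if both hold. It is \emph{biseparable} \cite{CK} if it is split, separable, and finitely generated projective on both sides.

\section{The induction functor}\label{se:ind}

Besides $\Ff$ and $\Gg$ we use the forgetful functor $\Ff':{}^\cc\Mm\to{}_A\Mm$ and its right adjoint $\Gg'=\cc\ot_A-$. The latter has the right adjoint $\Hh'={}^\cc\Hom(\cc,-)$, where $(a\varphi)(c)=\varphi(ca)$. For a set $I$, the functor $N\mapsto N^{(I)}$ is denoted by $\Ss$ on right modules and by $\Ss'$ on left modules.

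\subsection{Natural transformations}
For a form $\theta$ and a right, respectively left, comodule $M$, put
\begin{gather*}
J^\theta_M(m\ot_Ac)=m_{[0]}\theta(m_{[1]},c),\\
J'^{\theta}_M(d\ot_Am)=\Phi^\theta_M(m)(d)=\theta(d,m_{[-1]})m_{[0]}.
\end{gather*}
The following descriptions are essentially those of \cite[Section 3.3]{CMZ} and \cite[Section 4]{IV}. We include the proof to show that no hypothesis on $\cc$ is used.

\begin{lemma}\label{le:nat}
Let $\cc$ be any $A$-coring.
\begin{enumerate}[(i)]
\item The map $\theta\mapsto J^\theta$ is a bijection from forms to $\Nat(\Ff\Gg\Ff,\Ff)$. All $J^\theta_M$ are $\lc$-linear if and only if $j_\theta$ is, and all are colinear if and only if $\theta$ is balanced.
\item The maps $\theta\mapsto J'^\theta$ and $\theta\mapsto\Phi^\theta$ are bijections from balanced forms to $\Nat(\Gg'\Ff',1)$ and to $\Nat(\Ff',\Hh')$.
\item The elements $z\in(\cc^A)^{(I)}$ parametrize $\Nat(1,\Ss\Ff\Gg)$, $\Nat(1,\Ff'\Gg'\Ss')$ and $\Nat(\Hh'^I,\Ff')$, through
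\[
\beta^z_N(n)=n\ot_Az,\quad \beta'^z_N(n)=z\ot_An,\quad \Psi^z_M((\varphi_\ell))=\sum_\ell\varphi_\ell(z_\ell).
\]
\end{enumerate}
\end{lemma}

\begin{proof}
$\ul{(i)}$. Let $J$ be natural and put $\theta=\varepsilon\circ J_\cc$. Naturality for the colinear maps $d\mapsto ad$ shows that $\theta$ is a form. Naturality for the maps $\cc\to N\ot_A\cc$, $d\mapsto n\ot_Ad$, gives $J_{N\ot_A\cc}=N\ot_AJ_\cc$. Naturality for the coaction of $M$, followed by $M\ot_A\varepsilon$, then gives $J_M=J^\theta_M$. Conversely $\varepsilon\circ J^\theta_\cc=\theta$.

We have $J^\theta_M(m\ot_Ac)=m\cdot j_\theta(c)$, and $\lc$ acts faithfully on $\cc$. This proves the claim on $\lc$-linearity. The two sides of the colinearity condition for $J_M^\theta$ differ by $m_{[0]}\ot_A\delta_\theta(m_{[1]},c)$. Taking $M=\cc$ and applying $\varepsilon\ot_A\cc$ proves the last claim.

$\ul{(ii)}$. Use the mirror image of (i) and the adjunction $(\Gg',\Hh')$.

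$\ul{(iii)}$. Naturality for the maps $A\to N$, $a\mapsto na$, shows that $\beta\in\Nat(1,\Ss\Ff\Gg)$ has the stated shape with $z=\beta_A(1)$. Such a map is right $A$-linear exactly when $z$ is central. The second case is symmetric. Finally $\Hh'^I\cong{}^\cc\Hom(\cc^{(I)},-)$, so by the Yoneda Lemma a natural transformation to $\Ff'$ is evaluation at some $z\in\cc^{(I)}$. It is left $A$-linear exactly when $z$ is central.
\end{proof}

Consequently, families of balanced forms indexed by $I$ correspond bijectively to each of
\[
J\in\Nat(\Gg\Ss\Ff,1),\qquad J'\in\Nat(\Gg'\Ss'\Ff',1),\qquad \Phi\in\Nat(\Ff',\Hh'^I).
\]
Substituting, and using \eqref{eq:ez} in the first line, we get for $z\in(\cc^A)^{(I)}$
\begin{equation}\label{eq:composites}
\begin{gathered}
(J_{\Gg N}\circ\Gg\beta^z_N)(n\ot_Ac)=n\ot_Ae_z\cdot c,\\
(\Ff'J'_M\circ\beta'^z_{\Ff'M})(m)=e_z\cdot m=(\Psi^z_M\circ\Phi_M)(m).
\end{gathered}
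\end{equation}

\subsection{Locally adjoint functors}

\begin{definitions}\label{de:adjoint}
We call $\Gg$ a \emph{left locally quasi-adjoint} for $\Ff$ if there are a set $I$ and $J\in\Nat(\Gg\Ss\Ff,1)$ with the following property. For every $N\in\Mm_A$ and every finite $E\subset\Gg N$, there is $\beta\in\Nat(1,\Ss\Ff\Gg)$ such that $J_{\Gg N}\circ\Gg\beta_N$ fixes $E$ pointwise.

We call $\Ff'$ a \emph{right locally quasi-adjoint} for $\Gg'$ if there are a set $I$ and $J'\in\Nat(\Gg'\Ss'\Ff',1)$ with the following property. For every $M\in{}^\cc\Mm$ and every finite $E\subset M$, there is $\beta'\in\Nat(1,\Ff'\Gg'\Ss')$ such that $\Ff'J'_M\circ\beta'_{\Ff'M}$ fixes $E$ pointwise.
\end{definitions}

\begin{remark}\label{re:generate}
In \cite[Theorem 5.16]{IV} the place of $E$ is taken by the image of a comodule that is finitely generated and projective over $A$. If these comodules generate, the two definitions agree, because such an image is finitely generated and every finite set lies in one.

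They need not generate. Let $A$ be the ring of continuous real functions on $[0,1]$, and let $\cc$ be the ideal of functions that vanish near $0$. It has local units, so it is locally projective and multiplication $\cc\ot_A\cc\to\cc$ is bijective. The inverse map and the inclusion $\cc\to A$ make $\cc$ a coring. It is left locally Frobenius through $\theta(d,c)=dc$. Every comodule satisfies $M\cc=M$. A finitely generated projective comodule therefore has rank zero at the point $0$, and so is zero.
\end{remark}

\section{Corings arising from bimodules}\label{se:bim}

\subsection{Endomorphism rings}
Let $A\to R$ be a ring homomorphism such that ${}_AR$ has a finite dual basis $\{r_i,c_i\}$. Then $\cc={}^*R$ is an $R$-$A$ bimodule with $(rca)(y)=c(yr)a$. It is an $A$-coring with $\varepsilon(c)=c(1)$ and $\Delta(c)=\sum_ic_i\ot_Ar_ic$. The module $\cc_A$ is finitely generated projective, and evaluation is an isomorphism of $A$-rings $R\cong\cc^*$ that identifies the two actions on $\cc$, see \cite{Sw} and \cite[Section 17]{BW}.

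We apply this to endomorphism rings. This way of producing extensions is due to Morita \cite{Mo}, and part (iii) below is in the spirit of Sugano \cite{Su}.

\begin{lemma}\label{le:bimodule}
Let $X$ be an $A$-$B$ bimodule such that ${}_AX$ is finitely generated projective and $X_B$ is a finitely generated projective generator. Put $R=\End_B(X)$. Then ${}_AR$ is finitely generated projective. The equivalence $X\ot_B-:{}_B\Mm_A\to{}_R\Mm_A$ sends $X^*$ to $R$ and ${}^*X$ to the coring $\cc={}^*R$. Moreover:
\begin{enumerate}[(i)]
\item $\cc$ is left $k$-locally quasi-Frobenius if and only if $X^*$ is a quotient of some $({}^*X)^n$ in ${}_B\Mm_A$.
\item $\cc$ is left locally quasi-Frobenius if and only if $X^*\mid{}^*X$ in ${}_B\Mm_A$, if and only if $A\to R$ is left quasi-Frobenius. If $X^*$ is a direct summand of ${}^*X$, then $\cc$ is left locally Frobenius.
\item If $B=A$ and $X=A\oplus P$ as bimodules, then $A\to R$ is split and separable.
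\end{enumerate}
\end{lemma}

\begin{proof}
We have $R\cong X\ot_BX^*$ with ${}_BX^*$ finitely generated projective. Hence $R\mid X$ as left $A$-modules, and
\[
\cc\cong{}_B\Hom(X^*,{}^*X)\cong X\ot_B{}^*X
\]
as $R$-$A$ bimodules. The functor $X\ot_B-$ is an equivalence by Morita theory.

$\ul{(i),(ii)}$. By Lemma~\ref{le:forms}, families of balanced forms correspond to $R$-$A$ bimodule maps $\tj:\cc^{(I)}\to R$, with $\tj(z)=e_z$. Since $\cc_A$ is finitely generated, the family is dense exactly when $\tj(z)=1$ for some $z$. This means that $\tj$ is surjective on a finite subsum. The family is centrally dense exactly when such a $z$ can be chosen central. This means that $\tj$ has a bimodule section $r\mapsto rz$, whose image lies in a finite subsum. Now apply the equivalence.

$\ul{(iii)}$. Let $\pi\in R$ be the projection onto the summand $A$. It commutes with the image of $A$, so $r\mapsto\pi r\pi\in\End_A(A)=A$ is a bimodule retraction. Also $R\pi\cong X$ and $\pi R\cong X^*$, so multiplication $R\pi\ot_A\pi R\to R$ is bijective. Its inverse, followed by the natural map to $R\ot_AR$, is an $R$-bimodule section of the multiplication.
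\end{proof}

\subsection{A one-sided quasi-Frobenius extension}
Let $k$ be a field and $S=k^{\mathbb N}$. Put $u=(0,1,1,\dots)$ and
\[
\sigma(s_0,s_1,\dots)=(s_1,s_2,\dots),\qquad \tau(s_0,s_1,\dots)=(0,s_0,s_1,\dots).
\]
Then $\sigma\tau(s)=s$ and $\tau\sigma(s)=us$, and $\tau$ is a ring isomorphism from $S$ onto $Su$. Define
\[
A=S\oplus tS,\qquad st=t\sigma(s),\qquad t^2=0,
\]
where $\{1,t\}$ is a basis of $A_S$. This is the dual algebra of the path coalgebra of a half-infinite line truncated at length one, a familiar source of one-sided behaviour for coalgebras. A twisted extension of similar shape is used for another left-right asymmetry in \cite{Sh}.

\begin{theorem}\label{th:onesided}
Let $R=M_3(A)$ and define $\iota:A\to R$ by
\[
\iota(s+ts')=\begin{pmatrix}s+ts'&0&0\\0&s&0\\0&s'&\sigma(s)\end{pmatrix}.
\]
\begin{enumerate}[(i)]
\item The extension $\iota$ is left quasi-Frobenius and biseparable.
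\item The coring $\cc={}^*R$ is left locally Frobenius, but ${}_A\cc$ is neither flat nor torsionless.
\item The extension $\iota$ is not right quasi-Frobenius.
\end{enumerate}
\end{theorem}

\begin{proof}
We have $ts=\tau(s)t$ and $ut=t$. So every element of $A$ is uniquely of the form $s+s't$ with $s\in S$ and $s'\in Su$, and ${}_SA\cong S\oplus Su$ is finitely generated projective. Put
\[
P=A\ot_SA,\qquad X=A\oplus P .
\]
Then ${}_AX$ is finitely generated projective, and $X_A$ is free on $1\in A$, $1\ot_S1$ and $t\ot_S1$. In this basis the left action of $A$ is $\iota$. Thus Lemma~\ref{le:bimodule} applies with $B=A$.

Let $\chi:A\to k$ be the homomorphism $s+ts'\mapsto s_0$, whose kernel is $uA=Au+At$. Let $k_\chi$ be the one-dimensional bimodule on which $A$ acts through $\chi$ on both sides. We claim that
\begin{equation}\label{eq:duals}
{}^*P\cong P^*\oplus k_\chi\qquad\text{as $A$-bimodules.}
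\end{equation}
Since $A$ is finitely generated projective over $S$ on both sides,
\[
{}^*P\cong{}_S\Hom(A,S)\ot_SA,\qquad P^*\cong A\ot_S\Hom_S(A,S).
\]

Define $p(s+s't)=s$ and $q(s+s't)=s'$, where $s'\in Su$. Then ${}_S\Hom(A,S)=pS\oplus qSu$. For the action $(a\cdot f)(y)=f(ya)$ and $r,r',s\in S$ we find
\[
(r+tr')\cdot q=q\tau(r)+p\tau(r'),\qquad qs=\sigma(s)\cdot q .
\]
So $a\mapsto a\cdot q$ is an isomorphism of $A$-$S$ bimodules from $A_\sigma$ onto $pSu\oplus qSu$. Here $A_\sigma$ is $A$ with $s$ acting on the right as $\sigma(s)$. The complement $pS(1-u)$ is a sub-bimodule isomorphic to $k_\chi$. As $k_\chi\ot_SA\cong A/uA\cong k_\chi$, we obtain
\[
{}^*P\cong(A_\sigma\ot_SA)\oplus k_\chi .
\]

Next define $q'(s+ts')=s'$. Then $\Hom_S(A,S)=Sp\oplus Sq'$. For the action $(f\cdot a)(y)=f(ay)$ we find
\[
q'\cdot(r+tr')=\sigma(r)q'+r'p,\qquad sq'=q'\cdot\tau(s).
\]
So $a\mapsto q'\cdot a$ is an isomorphism of $S$-$A$ bimodules from ${}_\tau(uA)$ onto $\Hom_S(A,S)$. Here $uA=Su\oplus tS$, with $s$ acting on the left as $\tau(s)$. Therefore $P^*\cong A\ot_S{}_\tau(uA)$.

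Finally, consider the bimodule maps
\begin{align*}
A_\sigma\ot_SA&\to A\ot_S{}_\tau(uA),& a\ot b&\mapsto a\ot ub,\\
A\ot_S{}_\tau(uA)&\to A_\sigma\ot_SA,& a\ot b&\mapsto a\ot b .
\end{align*}
The first is well defined because $\tau\sigma(s)=us$, and the second because $\sigma\tau(s)=s$. They are mutually inverse, because $\sigma(u)=1$ gives $a\ot b=a\ot ub$ in $A_\sigma\ot_SA$. This proves \eqref{eq:duals}.

$\ul{(i)}$. By \eqref{eq:duals}, ${}^*X\cong X^*\oplus k_\chi$. Lemma~\ref{le:bimodule} shows that $\iota$ is left quasi-Frobenius, split and separable, that $\cc$ is left locally Frobenius, and that
\[
\cc\cong R\oplus(X\ot_Ak_\chi)\qquad\text{in }{}_R\Mm_A .
\]
In particular $R_A$ is a summand of $\cc_A$, so it is finitely generated projective. Thus $\iota$ is biseparable.

$\ul{(ii)}$. Since $A$ is a bimodule summand of $X$, the module $k_\chi$ is a summand of ${}_A\cc$. If $y\in A$ satisfies $uy=0$, then $y\in k(1-u)$, and if also $ty=0$, then $y=0$. Hence ${}_A\Hom(k_\chi,A)=0$, so $k_\chi$ is not torsionless. It is finitely presented and not projective, so it is not flat.

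$\ul{(iii)}$. If $R\mid R^*$ as $A$-$R$ bimodules, then taking left duals gives $\cc\mid{}^*(R^*)\cong R$. Then ${}_A\cc$ is projective, contrary to (ii).
\end{proof}

\begin{example}\label{ex:bisep}
Over a field $k$, let $H$ be the path algebra of the oriented cycle with two vertices, modulo the paths of length two. Let $h_0,h_1$ be the vertex idempotents. This four-dimensional algebra is self-injective, with $D(h_iH)\cong Hh_{1-i}$ and $D(Hh_i)\cong h_{1-i}H$. For $X=H\oplus(Hh_0\ot h_0H)$ we get
\[
X^*\cong H\oplus(Hh_0\ot h_1H),\qquad {}^*X\cong H\oplus(Hh_1\ot h_0H).
\]
The bimodules $H$, $Hh_0\ot h_1H$ and $Hh_1\ot h_0H$ are indecomposable and pairwise non-isomorphic. By the Krull--Schmidt theorem and Lemma~\ref{le:bimodule}, the extension $H\to R=\End_H(X)$ is not left quasi-Frobenius. It is biseparable by the same lemma, since $R\cong X\ot_HX^*$ is also projective on the right.
\end{example}

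\section{Characterizations of quasi-co-Frobenius corings}\label{se:char}

In Theorems~\ref{th:local}, \ref{th:sub} and \ref{th:QcF} the index set $I$ can be kept the same in all conditions. Taking a singleton gives the versions without ``quasi''. All results have right-handed analogues.

\subsection{Locally quasi-Frobenius corings}

\begin{theorem}\label{th:local}
For an arbitrary $A$-coring $\cc$ the following are equivalent:
\begin{enumerate}[(a)]
\item $\cc$ is left locally quasi-Frobenius;
\item $\Gg$ is a left locally quasi-adjoint for $\Ff$;
\item $\Ff'$ is a right locally quasi-adjoint for $\Gg'$;
\item there is $\Phi\in\Nat(\Ff',\Hh'^I)$ such that each finite subset of each left comodule $M$ is fixed pointwise by $\Psi_M\circ\Phi_M$ for some $\Psi\in\Nat(\Hh'^I,\Ff')$;
\item $\cc_A$ is torsionless, and there is a $\cc^*$-$A$ bimodule map $\tj:\cc^{(I)}\to\cc^*$ such that each finite subset of $\cc$ is fixed pointwise by an element of $\tj((\cc^A)^{(I)})$.
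\end{enumerate}
These conditions imply that $\cc_A$ is locally projective. They do not imply that ${}_A\cc$ is flat.
\end{theorem}

\begin{proof}
By Lemma~\ref{le:nat}, the transformations $J$, $J'$, $\Phi$ in (b), (c), (d) correspond to families of balanced forms, and $\beta$, $\beta'$, $\Psi$ correspond to elements $z\in(\cc^A)^{(I)}$.

$\ul{(a)\Rightarrow(b),(c),(d)}$. Combine \eqref{eq:composites} with Lemma~\ref{le:dense}. For (b), apply that lemma to the finitely many elements of $\cc$ needed to write down $E$.

$\ul{(b),(c),(d)\Rightarrow(a)}$. Take $N=A$, respectively $M=\cc$, in \eqref{eq:composites}. This gives the central version of Lemma~\ref{le:dense}(c).

$\ul{(a)\Leftrightarrow(e)}$. Under (a), $\cc_A$ is locally projective by Lemma~\ref{le:dense}, hence torsionless. When $\cc_A$ is torsionless, Lemma~\ref{le:forms} identifies the maps $\tj$ with families of balanced forms, and Lemma~\ref{le:dense} gives the equivalence.

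The last assertion is Theorem~\ref{th:onesided}(ii).
\end{proof}

\begin{remark}
Condition (e) is the counterpart of \cite[Theorem 5.16(i)(c)]{IV}, where $\cc_A$ is not required to be torsionless. That requirement is needed even if ${}_A\cc$ is free. Let $A=k[x]$, and let $N$ be ${}_AA$ with $x$ acting as zero on the right. Put $\cc=Ag\oplus N$, with $g$ central and grouplike, $\varepsilon(N)=0$ and $\Delta(n)=g\ot_An+n\ot_Ag$. Then $\cc^*=A\varepsilon$. So $\tj(c)=\varepsilon(c)\varepsilon$ is a $\cc^*$-$A$ bimodule map, and $\tj(g)$ fixes all of $\cc$. But $\cc_A$ is not torsionless, so (a) fails. For the same reason we do not use the identification of \cite[Proposition 4.2]{IV}, and rely on Lemma~\ref{le:forms} instead.
\end{remark}

If we drop the local splitting from condition (d), we obtain the second local notion.

\begin{theorem}\label{th:sub}
An arbitrary $A$-coring $\cc$ is left $k$-locally quasi-Frobenius if and only if $\Ff'$ is isomorphic to a subfunctor of a power $\Hh'^I$.
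\end{theorem}

\begin{proof}
Let $\Phi\in\Nat(\Ff',\Hh'^I)$ correspond to the balanced forms $\theta_\ell$. For $m$ in a left comodule $M$, consider the colinear map
\[
\psi_m:\cc^{(I)}\to M,\qquad \psi_m(z)=\sum_\ell\Phi^{\theta_\ell}_M(m)(z_\ell)=e_z\cdot m .
\]
Clearly $\Phi_M(m)=0$ if and only if $\psi_m=0$. If the family is dense, then $m$ lies in the image of $\psi_m$, so $\Phi_M$ is injective.

Conversely, suppose that all $\Phi_M$ are injective, and let $c_1,\dots,c_n\in\cc$. Take $M=\cc^n$ and $m=(c_1,\dots,c_n)$. Since $\cc\ot_A-$ is right exact, $\overline M=M/\mathrm{Im}\,\psi_m$ is a comodule and the projection is colinear. The class $\overline m$ of $m$ satisfies $\psi_{\overline m}=0$, so $\overline m=0$. Thus $m=e_z\cdot m$ for some $z$, and Lemma~\ref{le:dense} applies.
\end{proof}

\subsection{Quasi-co-Frobenius corings}

\begin{theorem}\label{th:QcF}
For an $A$-coring $\cc$, consider the following statements:
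\begin{enumerate}[(a)]
\item $\cc$ is left quasi-co-Frobenius;
\item there is $J\in\Nat(\Ff\Gg\Ss\Ff,\Ff)$ with $\lc$-linear components such that the maps $J_{\Gg A}\circ\Gg(b)$, for $b\in\Hom_A(A,\Ss\Ff\Gg A)$, are jointly injective on $\Gg A$;
\item there is $\Phi\in\Nat(\Ff',\Hh'^I)$ such that $\Phi_\cc$ is injective;
\item there is $\Phi\in\Nat(\Ff',\Hh'^I)$ such that $\Phi_M$ is injective for every left comodule $M$ that is torsionless over $A$.
\end{enumerate}
For every coring, $(a)\Leftrightarrow(b)$, and (c) implies both (a) and (d). If ${}_A\cc$ is torsionless, then all four statements are equivalent. This is the case, in particular, if $\cc$ is right quasi-co-Frobenius or if $A$ is a left cogenerator ring.
\end{theorem}

\begin{proof}
Statement (a) says that there is a nondegenerate family of forms $\theta_\ell$ for which all $j_{\theta_\ell}$ are $\lc$-linear.

$\ul{(a)\Leftrightarrow(b)}$. By Lemma~\ref{le:nat}(i), the transformations $J$ with $\lc$-linear components correspond to the families for which all $j_{\theta_\ell}$ are $\lc$-linear. If $b(1)=z$, then $J_{\Gg A}\circ\Gg(b)$ sends $c$ to $\sum_\ell z_\ell\cdot j_{\theta_\ell}(c)$, and $\varepsilon$ sends this element to $e_z(c)$. So these maps are jointly injective exactly when the family is nondegenerate.

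For balanced $\theta$ we have $\Phi^\theta_\cc(c)(d)=d\cdot j_\theta(c)$, whose image under $\varepsilon$ is $\theta(d,c)$. So (c) says that there is a nondegenerate family of balanced forms. By Lemma~\ref{le:forms}, this gives $\ul{(c)\Rightarrow(a)}$ in general and $\ul{(a)\Rightarrow(c)}$ if ${}_A\cc$ is torsionless.

$\ul{(c)\Rightarrow(d)}$. Suppose that $\Phi_M(m)=0$, and let $f\in{}^*M$. The map $\hat f:M\to\cc$, $y\mapsto y_{[-1]}f(y_{[0]})$, is colinear. By naturality $\Phi_\cc(\hat f(m))=0$. Hence $\hat f(m)=0$ and $f(m)=\varepsilon(\hat f(m))=0$. If $M$ is torsionless, it follows that $m=0$.

If ${}_A\cc$ is torsionless, then $\ul{(d)\Rightarrow(c)}$ is obtained by taking $M=\cc$. Finally, a right quasi-co-Frobenius coring embeds in $(\cc^*)^I$, which is a torsionless left $A$-module.
\end{proof}

\begin{corollary}\label{co:rings}
Suppose that one of the following holds:
\begin{enumerate}[(1)]
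\item $A$ is a left cogenerator ring, for instance a PF ring, and $\cc$ is arbitrary;
\item $A$ is left Kasch, ${}_A\cc$ is torsionless and $\cc_A$ is locally projective.
\end{enumerate}
Then $\cc$ is left quasi-co-Frobenius if and only if $\Ff'$ is isomorphic to a subfunctor of a power of $\Hh'$. If moreover $A$ is separable over $k$, then this is also equivalent to the conditions of Theorem~\ref{th:local}.
\end{corollary}

\begin{proof}
The ``if'' part is Theorem~\ref{th:QcF}. In case (1) every comodule is torsionless, so the converse is statement (d) of that theorem.

In case (2), let $\cc$ be left quasi-co-Frobenius and take a nondegenerate family of balanced forms. By Theorem~\ref{th:sub} it is enough to prove that it is dense. The set $T=\{e_z: z\in\cc^{(I)}\}$ is a left $A$-submodule of $\cc^*$. Let $E\subset\cc$ be finite, let $\{x_i,f_i\}$ be a dual basis for $E$, and let $\rho:\cc^*\to A^E$ be restriction. Then
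\[
\rho(f)=\sum_if(x_i)\rho(f_i)\qquad(f\in\cc^*),
\]
so $\rho(\cc^*)$ is finitely generated. Suppose that $\rho(T)\ne\rho(\cc^*)$. Then the quotient maps onto a simple module, which embeds in $A$. This gives a nonzero left linear map $\psi:\rho(\cc^*)\to A$ that vanishes on $\rho(T)$. The element $c=\sum_ix_i\psi(\rho(f_i))$ satisfies $f(c)=\psi(\rho(f))$ for all $f\in\cc^*$. So $c\neq0$ is killed by $T$, a contradiction. Hence $\rho(\varepsilon)\in\rho(T)$, as required.

Now let $\sum_ia_i\ot b_i$ be a separability element of $A$. For $z\in\cc^{(I)}$, the element $\bar z=\sum_ia_izb_i$ is central, and $e_{\bar z}(c)=\sum_ia_ie_z(b_ic)$. If $e_z$ agrees with $\varepsilon$ on all $b_ic$ with $c\in E$, then $e_{\bar z}$ agrees with $\varepsilon$ on $E$. So every dense family is centrally dense. The converse is trivial.
\end{proof}

The implication $(a)\Rightarrow(c)$ of Theorem~\ref{th:QcF} is false without a hypothesis. In the next example and below, $A\ot A$ denotes the Sweedler coring, with $\Delta(a\ot b)=(a\ot1)\ot_A(1\ot b)$ and $\varepsilon(a\ot b)=ab$.

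\begin{example}\label{ex:torsion}
Let $k$ be a field and let $L\neq0$ be a left $A$-module with ${}^*L=0$. Put $N=L\ot A$, so that ${}^*N=0$, and
\[
\cc=Ag\oplus(A\ot A)\oplus N .
\]
Here $g$ is central and grouplike, $\varepsilon(N)=0$, and
\[
\Delta(l\ot a)=g\ot_A(l\ot a)+(l\ot1)\ot_A(1\ot a).
\]
For $\mu\in D(A\oplus L)$ define forms by
\[
\theta_0(ag,bg)=ab,\qquad \theta_\mu(a\ot b,y\ot b')=a\mu(by)b'\quad(a,b,b'\in A,\ y\in A\oplus L),
\]
and by zero on all other pairs of summands. This family is nondegenerate. The only nonzero values of the maps $\delta_\theta$ on pairs of summands come from
\[
\delta_{\theta_0}(ag,n)=-an,\qquad \delta_{\theta_\mu}(l\ot b,y\ot b')=l\ot\mu(by)b'\qquad(n\in N,\ l\in L).
\]
These lie in $N$, so they are killed by $\lc$. By Lemma~\ref{le:forms}, $\cc$ is left quasi-co-Frobenius.

Now let $\theta$ be any balanced form. The map $\theta(-,g)$ vanishes on $N$, because ${}^*N=0$. It vanishes on $A\ot A$, because for $d$ in this summand the element $d_{(1)}\theta(d_{(2)},g)=\theta(d,g)g$ lies in both $A\ot A$ and $Ag$. The $N$-component of $\delta_\theta(g,n)=0$ gives $\theta(g,g)N=0$. Hence $\theta(d,g)$ annihilates $L$ for all $d\in\cc$.

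It follows that no family of balanced forms is dense. If $L$ is faithful, as for $A=k[x]$ and $L=k(x)$, then $\Phi_\cc(g)=0$ for every $\Phi$. So (a) holds in Theorem~\ref{th:QcF} while (c) fails.
\end{example}

\subsection{When local adjointness suffices}
We now determine the base rings over which Theorem~\ref{th:local} describes all quasi-co-Frobenius corings.

\begin{theorem}\label{th:separable}
For an algebra $A$ over a field $k$ the following are equivalent:
\begin{enumerate}[(a)]
\item $A$ is separable over $k$;
\item an arbitrary $A$-coring is left quasi-co-Frobenius if and only if $\Gg$ is a left locally quasi-adjoint for $\Ff$;
\item every $A$-coring that is projective on both sides, and is left and right quasi-co-Frobenius, is left locally quasi-Frobenius.
\end{enumerate}
\end{theorem}

\begin{proof}
$\ul{(a)\Rightarrow(b)}$. A separable algebra over a field is semisimple, so Corollary~\ref{co:rings}(1) applies.

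$\ul{(b)\Rightarrow(c)}$. This follows from Theorem~\ref{th:local}.

$\ul{(c)\Rightarrow(a)}$. We apply (c) to two corings. The first is the Sweedler coring $A\ot A$, which is free on both sides. A form $\theta$ on it is determined by the $k$-linear map $\lambda:A\to A$, $\lambda(b)=\theta(1\ot b,1\ot1)$, through
\[
\theta(a\ot b,a'\ot b')=a\lambda(ba')b' .
\]
It is balanced if and only if $1\ot\lambda(b)=\lambda(b)\ot1$ for all $b$, that is, if and only if $\lambda\in DA$. Let $a_1,\dots,a_n\in A$ be linearly independent, choose $\lambda_i\in DA$ with $\lambda_i(a_j)=\delta_{ij}$, and let $\theta_i$ be the corresponding forms. Then $\sum_i\theta_i(a_i\ot1,-)$ agrees with $\varepsilon$ on $\sum_ia_i\ot A$. So the family of all balanced forms is dense, and the coring is left quasi-co-Frobenius. By symmetry it is also right quasi-co-Frobenius.

By (c), there are finitely many $\lambda_\ell\in DA$ and central elements $z_\ell=\sum_ip_{\ell i}\ot q_{\ell i}$ with $e_z(1\ot1)=1$. This reads $\sum_{\ell,i}p_{\ell i}\lambda_\ell(q_{\ell i})=1$. Centrality then gives
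\[
a=\sum_{\ell,i}p_{\ell i}\lambda_\ell(q_{\ell i}a)\qquad(a\in A).
\]
So $A$ is finite dimensional. The maps $A\to DA$, $a\mapsto\lambda_\ell(-\,a)$, are left $A$-linear. So are the maps $DA\to A$, $\mu\mapsto\sum_ip_{\ell i}\mu(q_{\ell i})$, again by centrality. The last formula therefore shows that $A\mid DA$ as left modules. Hence $A$ is self-injective.

For the second coring, take $H$ as in Example~\ref{ex:bisep}. The algebra $B=A\ot H$ is finite dimensional and self-injective, so $B\mid DB$ and $DB\mid B$ as left $B$-modules. Consider the $A$-$B$ bimodule
\[
X=(A\ot B)\oplus(A\ot h_0H).
\]
On the first summand $A$ acts on the left factor and $B$ on the right factor. The second summand is the right ideal $(1\ot h_0)B$, on which $A$ acts by left multiplication. The hypotheses of Lemma~\ref{le:bimodule} hold, and in ${}_B\Mm_A$ we have
\[
{}^*X\cong(DB\ot A)\oplus(A\ot Hh_1),\qquad X^*\cong(B\ot DA)\oplus(A\ot Hh_0).
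\]
Let $\cc\cong X\ot_B{}^*X$ be the associated coring. It is projective on the right by construction. It is projective on the left because ${}_AX$ and ${}_B{}^*X$ are.

Since $B\ot A\mid DB\ot A$, the bimodule ${}^*X$ is a generator of ${}_B\Mm_A$. By Lemmas~\ref{le:bimodule}(i) and \ref{le:dense}, $\cc$ is left quasi-co-Frobenius. Since $DB\ot DA\mid B\ot DA$, the bimodule $X^*$ is a cogenerator of ${}_B\Mm_A$. So ${}^*X$ embeds in some $(X^*)^n$. Applying $X\ot_B-$, we see that $\cc$ embeds in $(\cc^*)^n$ as a $\cc^*$-$A$ bimodule. Thus $\cc$ is right quasi-co-Frobenius.

By (c) and Lemma~\ref{le:bimodule}(ii), $X^*\mid{}^*X$. In particular
\[
A\ot Hh_0\ \mid\ (B\ot A)\oplus(A\ot Hh_1)\qquad\text{in }{}_B\Mm_A .
\]
Let $K$ be the one-dimensional right $H$-module with $Kh_0=K$ and $Kh_1=0$. The functor $K\ot_H-:{}_B\Mm_A\to{}_A\Mm_A$ sends the three bimodules above to $A$, $A\ot A$ and $0$. Hence $A\mid A\ot A$ as $A$-bimodules, which means that $A$ is separable.
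\end{proof}

Thus the assumption on $\cc$ in \cite[Theorem 5.7(3)]{IV} cannot be omitted, even over $A=k[x]/(x^2)$. For coalgebras over a noetherian ring the exact condition is a different one.

\begin{proposition}
Let $k$ be a commutative noetherian ring. Every projective left quasi-co-Frobenius $k$-coalgebra is left locally quasi-Frobenius if and only if $k$ is Kasch.
\end{proposition}

\begin{proof}
Sufficiency is Corollary~\ref{co:rings}(2) with $A=k$. If $k$ is not Kasch, some maximal ideal $\mathfrak m$ is not an associated prime, so it contains a non-zero-divisor $x$. The algebra
\[
R=k[v,w]/(v^2-xv,\ w^2-xw,\ vw)
\]
is free on $1,v,w$. Let $\cc={}^*R$ be its dual coalgebra. Since $R[x^{-1}]\cong k[x^{-1}]^3$ as algebras, $\cc[x^{-1}]\cong R[x^{-1}]$ as $R$-modules. Clearing denominators embeds $\cc$ in $R\cong\lc$, so $\cc$ is left co-Frobenius. If $\cc$ were left locally quasi-Frobenius, then Lemma~\ref{le:bimodule}(ii) with $X=B=R$ would give $R\mid\cc$. Then $R/\mathfrak mR=(k/\mathfrak m)[v,w]/(v,w)^2$ would be self-injective. It is not, since it is local with a two-dimensional socle.
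\end{proof}

\begin{remark}
One question remains open here. Consider the algebras $A$ over a field for which every left quasi-co-Frobenius $A$-coring is left $k$-locally quasi-Frobenius. By Corollary~\ref{co:rings} this class contains all left cogenerator algebras, and by Example~\ref{ex:torsion} all its members are left Kasch. We have not determined the class exactly.
\end{remark}

\end{document}
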